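\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\HEU}{\mathit{HEU}}

\title{Maximum Dispersion\\ and Labeled Geometric Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of choosing $k$ out of $n$ points in a space of fixed
dimension so that the sum of their pairwise rectilinear distances is as large
as possible. Fekete and Meijer showed that this problem has a polynomial-time
approximation scheme. We give a short proof of their theorem that uses only the
triangle inequality and one knapsack-type recurrence. For constant $k$, the
same recurrence yields an optimal solution in linear time. In the plane, our
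formulation turns into a bipartite matching problem, so this case can be solved
exactly in polynomial time for every $k$.
\end{abstract}

\section{Introduction}

Facilities that disturb or endanger each other should be placed far apart. If
$k$ sites are to be picked from $n$ candidates, one way to express this goal is
to ask for a large average distance between the chosen sites. The resulting
problem is known as {\em maximum dispersion}, {\em remote clique}, or
{\em max-sum diversification}.

In formal terms, the input is a set $P$ of $n$ points in $\mathbb{R}^d$ and an
integer $k$ with $2\le k\le n$. The {\em weight} of a subset $S\subseteq P$ is
\[
  w(S)=\sum_{\{p,q\}\subseteq S}\|p-q\|_1 ,
\]
and the task is to find a $k$-element subset (a {\em $k$-set}) of largest
weight. This is a heaviest $k$-clique in the complete graph on $P$.

\subsection*{Related Work}

For arbitrary metrics, Ravi, Rosenkrantz, and Tayi~\cite{rrt} obtained an
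approximation factor of~4, which Hassin, Rubinstein, and Tamir~\cite{hrt}
lowered to~2. Fekete and Meijer~\cite{fm} found the first polynomial-time
approximation scheme (PTAS) for $L_1$ distances in fixed dimension, as well as
a linear-time exact algorithm for constant~$k$. Their scheme guesses a grid
whose strips contain equal shares of an optimal solution, guesses the number of
solution points in each cell, and picks extreme points from the cells. It is
analyzed by an exchange argument and by separate estimates for inner and outer
strips. They left open whether the planar case is polynomially solvable.

Three other schemes have appeared since. Cevallos, Eisenbrand, and Zenklusen
gave two for distances of negative type, a class that includes $L_1$: one
rounds a convex program~\cite{cez1}, and one uses local search~\cite{cez2}.
Cevallos, Eisenbrand, and Morell~\cite{cem} treated doubling metrics by
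separating outliers from a main cluster and rounding the cluster to a net. The
simplest of these proofs appears to be the one for local search. It establishes
a negative-type inequality, bounds the length of a matching between the current
and an optimal solution, and combines the two to bound the average gain of a
swap. It then estimates the rate of convergence, and it treats small $k$
separately by exhaustive search. All three schemes cover more distances than
ours, and local search is much faster for large $k$.

\subsection*{Main Results}

We prove the following.

\begin{itemize}
\item For constant $k$ and $d$, a heaviest $k$-set can be computed in time
$O(n)$ (Theorem~\ref{th:fixed}).
\item For constant $d$ and arbitrary $k$, there is a PTAS whose running time is
$O(nk^{O(d/\eps)})$ for each fixed $\eps\in(0,1]$ (Theorem~\ref{th:ptas}). This
is the main theorem of~\cite{fm}. Together with the first item, it covers
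Theorems 1--3 of that paper.
\item For $d=2$ and arbitrary $k$, a heaviest $k$-set can be computed in time
$O(n^3)$ (Theorem~\ref{th:plane}). This answers the question from~\cite{fm}; we
know of no earlier solution.
\end{itemize}

The proof of the PTAS consists of the definitions in Section~\ref{sec:prelim}
and two short lemmas, and it cites no other result. It needs no exchange
argument, no negative-type inequality, no convergence analysis, and no case
distinction on~$k$.

Several ingredients are borrowed. Fekete and Meijer~\cite{fm} introduced the
division of a solution into equal strips, the idea of neglecting distances
within a strip, and the resulting linear coefficients. Writing a polyhedral
distance as a maximum of linear functions, and leaving the choice among them to
the algorithm, is the basis of the Maximum TSP algorithm of Barvinok et
al.~\cite{bfjtww}. The averaging in Lemma~\ref{le:loss} is a standard device
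for dispersion problems; see~\cite{rrt} and the matching bound in~\cite{cez2}.
Our contribution is to replace the strips by labels that {\em need not agree
with the geometry}. Wrong labels can only underestimate the weight, so the
algorithm may optimize over all labelings, and nothing has to be guessed.

\section{Preliminaries}
\label{sec:prelim}

We write $p_j$ for the $j$-th coordinate of a point $p$, and
$w_j(S)=\sum_{\{p,q\}\subseteq S}|p_j-q_j|$, so $w=w_1+\dots+w_d$. A heaviest
$k$-set is denoted by $\OPT$. Running times count arithmetic operations and
comparisons.

Given a positive integer $m$, fix a decomposition $k=k_1+\dots+k_m$ in which
each $k_a$ equals $\lfloor k/m\rfloor$ or $\lceil k/m\rceil$. A {\em labeling}
of a $k$-set $S$ gives each $p\in S$ one label $\ell_j(p)\in\{1,\dots,m\}$ for
every coordinate $j$, such that in every coordinate, label $a$ is used exactly
$k_a$ times. Its {\em score} is
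\[
  \sigma(S,\ell)=\sum_{j=1}^d\;
  \sum_{\substack{p,q\in S\\ \ell_j(p)>\ell_j(q)}}(p_j-q_j).
\]
We use three immediate properties of the score.

First, each pair $\{p,q\}$ contributes at most $|p_j-q_j|$ in coordinate $j$,
so every labeling satisfies
\begin{equation}\label{eq:upper}
  \sigma(S,\ell)\le w(S).
\end{equation}

Second, if $\ell_j(p)=a$, then $p_j$ is added once for each point with a
smaller label and subtracted once for each point with a larger one. Hence
\begin{equation}\label{eq:linear}
  \sigma(S,\ell)=\sum_{p\in S}\sum_{j=1}^d c_{\ell_j(p)}\,p_j,
  \qquad\text{where}\quad c_a=\sum_{b<a}k_b-\sum_{b>a}k_b .
\end{equation}
The numbers $c_a$ depend neither on $S$ nor on $\ell$.

Third, every $k$-set $S$ has a {\em sorted labeling} $\ell^*$: for each $j$,
sort $S$ by increasing $j$-th coordinate, breaking ties arbitrarily, and give
label 1 to the first $k_1$ points, label 2 to the next $k_2$ points, and so on.
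Every pair with different labels then contributes exactly $|p_j-q_j|$, so
\begin{equation}\label{eq:sorted}
  w(S)-\sigma(S,\ell^*)=\sum_{j=1}^d\;
  \sum_{\substack{\{p,q\}\subseteq S\\ \ell^*_j(p)=\ell^*_j(q)}}|p_j-q_j| .
\end{equation}

Our algorithm computes a labeled $k$-set of maximum score and returns the
underlying set, which we call $\HEU$. By~\eqref{eq:upper} and this maximality,
\begin{equation}\label{eq:heu}
  w(\HEU)\ge\sigma(\OPT,\ell^*).
\end{equation}

\section{Cliques of Fixed Size}

According to~\eqref{eq:linear}, each point contributes to the score on its own.
The points interact only through $dm$ label counts, and these can be tracked in
a table. The next lemma holds for all values of $k$, $m$, and $d$.

\begin{lemma}\label{le:table}
A labeled $k$-set of maximum score can be computed in time
$O\big(n\,d\,m^d\,(\lceil k/m\rceil+1)^{dm}\big)$.
\end{lemma}

\begin{proof}
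Let $P=\{p^1,\dots,p^n\}$, and let $N$ range over the integer $d\times m$
matrices with $0\le N_{ja}\le k_a$. Consider all ways to select some of the
points $p^1,\dots,p^i$ and give each of them one label per coordinate, such
that label $a$ is used $N_{ja}$ times in coordinate $j$. Let $T(i,N)$ be the
largest value that the sum in~\eqref{eq:linear} takes on such a selection, or
$-\infty$ if there is none. Thus $T(0,0)=0$, and $T(0,N)=-\infty$ for $N\ne0$.

The point $p^i$ is either skipped or selected with some labels
$\lambda\in\{1,\dots,m\}^d$. Therefore
\[
  T(i,N)=\max\Big\{T(i-1,N),\;
  \max_{\lambda}\Big(T(i-1,N-E_\lambda)+\sum_{j=1}^d c_{\lambda_j}p^i_j\Big)\Big\},
\]
where $E_\lambda$ has ones in the positions $(j,\lambda_j)$ and zeros
elsewhere, and terms with a negative count are omitted.

For the matrix with all $N_{ja}=k_a$, the selections from $p^1,\dots,p^n$ are
precisely the labeled $k$-sets. So $T(n,N)$ is then the maximum score, and
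tracing back the choices gives a labeled set that attains it. The table has at
most $(n+1)(\lceil k/m\rceil+1)^{dm}$ entries, and each takes time $O(d\,m^d)$.
\end{proof}

\begin{theorem}\label{th:fixed}
If $k$ and $d$ are constants, a heaviest $k$-set can be computed in time
$O(n)$.
\end{theorem}

\begin{proof}
Take $m=k$. No two points share a label in any coordinate, so the right-hand
side of~\eqref{eq:sorted} is zero, and~\eqref{eq:heu} gives
$w(\HEU)\ge w(\OPT)$. By Lemma~\ref{le:table}, the time is
$O(n\,d\,k^d\,2^{dk})$.
\end{proof}

\section{Cliques of Variable Size}

When $k$ is part of the input, we keep the table polynomial by using a constant
number $m$ of labels. It remains to bound the distances between points with
equal labels.

\begin{lemma}\label{le:loss}
Every $k$-set $S$ satisfies $\sigma(S,\ell^*)\ge(1-2/m)\,w(S)$.
\end{lemma}

\begin{proof}
Fix a coordinate $j$ and let $D(p)=\sum_{r\in S}|p_j-r_j|$, so that
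$\sum_{p\in S}D(p)=2w_j(S)$. Averaging the triangle inequality
$|p_j-q_j|\le|p_j-r_j|+|q_j-r_j|$ over $r\in S$ gives
\[
  |p_j-q_j|\le\frac{D(p)+D(q)}{k}.
\]
Each point shares its label in coordinate $j$ with at most
$\lceil k/m\rceil-1<k/m$ other points. Consequently
\[
  \sum_{\substack{\{p,q\}\subseteq S\\ \ell^*_j(p)=\ell^*_j(q)}}|p_j-q_j|
  \;\le\;\frac{k}{m}\sum_{p\in S}\frac{D(p)}{k}\;=\;\frac{2}{m}\,w_j(S).
\]
Now sum over $j$ and apply~\eqref{eq:sorted}.
\end{proof}

\begin{theorem}\label{th:ptas}
Let $d$ and $m$ be constants. For any $k$, the set $\HEU$ can be computed in
time $O(nk^{dm})$, and
\[
  w(\HEU)\ge\Big(1-\frac2m\Big)\,w(\OPT).
\]
In particular, for any fixed $\eps>0$, the choice $m=\lceil2/\eps\rceil+2$
yields a $k$-set of weight at least $w(\OPT)/(1+\eps)$ in polynomial time.
\end{theorem}

\begin{proof}
The running time follows from Lemma~\ref{le:table}. The guarantee follows
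from~\eqref{eq:heu} and Lemma~\ref{le:loss} with $S=\OPT$. Finally,
$m\ge2/\eps+2$ implies $1-2/m\ge1/(1+\eps)$.
\end{proof}

\noindent
With $m\ge3$ strips per coordinate, the relative error stated in~\cite{fm} is
$\frac{5m-9}{2(m-1)(m-2)}$. This exceeds $2/m$, because $m^2+3m-8>0$. So
Theorem~\ref{th:ptas} also implies that quantitative bound.

\section{Implications}

In the plane, we can afford $m=k$ even when $k$ is large, because a matching
can take the place of the table. Here we use one classical result: if a
bipartite graph with real edge weights and $t$ vertices on each side has a
perfect matching, then one of maximum weight can be found in time $O(t^3)$ by
the Hungarian method~\cite{kuhn,ek}.

\begin{theorem}\label{th:plane}
For $d=2$ and arbitrary $k$, a heaviest $k$-set can be computed in time
$O(n^3)$.
\end{theorem}

\begin{proof}
Take $m=k$. As in the proof of Theorem~\ref{th:fixed}, it suffices to find a
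labeled $k$-set of maximum score. Build a bipartite graph with left vertices
$u_1,\dots,u_k$ and $p'$ for $p\in P$, and with right vertices $v_1,\dots,v_k$
and $p''$ for $p\in P$. For all $p\in P$ and $a,b\in\{1,\dots,k\}$, include the
edges
\[
  u_ap''\ \text{ of weight } c_ap_1,\qquad
  p'v_b\ \text{ of weight } c_bp_2,\qquad
  p'p''\ \text{ of weight } 0 .
\]
Given a perfect matching, let $S$ be the set of points $p$ whose edge $p'p''$
is not used. For $p\in S$, the vertex $p''$ is matched to some $u_a$, and $p'$
is matched to some $v_b$; give $p$ the labels $(a,b)$. Each $u_a$ and each
$v_b$ is matched exactly once, so $|S|=k$ and we have a labeling of $S$.
Conversely, every labeled $k$-set arises from a perfect matching in this way.
By~\eqref{eq:linear}, the weight of the matching equals the score. Each side of
the graph has $n+k\le2n$ vertices, which gives the time bound.
\end{proof}

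The transfers to other planar norms that were noted in~\cite{fm} now hold
without an error term~$\eps$. The map $(x,y)\mapsto(\frac{x+y}2,\frac{x-y}2)$
turns $L_\infty$ distances into $L_1$ distances, so the planar $L_\infty$
problem can be solved exactly in time $O(n^3)$. Since
$\|z\|_2\le\|z\|_1\le\sqrt2\,\|z\|_2$ for $z\in\mathbb{R}^2$, a heaviest $k$-set
for $L_1$ is also a $\sqrt2$-approximation for Euclidean distances. For the
latter, the schemes of~\cite{cez1,cez2,cem} give better ratios.

\section{Conclusions}

Labels turn the rectilinear weight of a clique into a linear function subject
to counting constraints. With $k$ labels per coordinate this description is
exact, and with $m$ labels it loses at most a fraction $2/m$ of the weight. The
linear-time algorithm, the approximation scheme, and the exact planar algorithm
all follow from it.

The matching in Theorem~\ref{th:plane} has one side for each coordinate, and we
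do not see how to accommodate a third. We leave open whether the rectilinear
problem is NP-hard in some fixed dimension $d\ge3$.

\end{document}
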